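\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gB}{\mathbf{B}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\gE}{\mathbf{E}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\oM}{\overline{M}}

\title{Configuration spaces and squarefree monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

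\begin{document}

\begin{abstract}
Randal-Williams has given a derived presentation of the commutative monoid formed by the compactified unordered configuration spaces of a manifold. We deduce it from the fact that a monomial is uniquely the product of a squarefree monomial and a square. The version with labels in a vector bundle is false as originally stated, as Moore observed. The same method proves its corrected form: it holds integrally for bundles of rank at most one, and for every bundle it holds in grading $n$ after inverting $n!$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact topological manifold $\oM$, possibly with boundary, and let $M$ be its interior. For a based space $Y$ write $\Sym^n Y = [Y^{\wedge n}]_{\fS_n}$. Collapsing the tuples with a repeated entry in $\Sym^n(M^+)$ gives the 1-point compactification $C_n(M)^+$ of the unordered configuration space. Under union of tuples these spaces form a commutative monoid $\gC(M)$ in the category $\mathsf{Top}_*^\bN$ of graded based spaces, whose tensor product is
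$$(U \otimes V)(n) = \bigvee_{a+b=n} U(a) \wedge V(b).$$

We follow the notation of \cite{RW}. Thus $Y[j]$ is $Y$ placed in grading $j$, and $\Com(Y[j])$ is the free commutative monoid on it, which has $\Sym^n Y$ in grading $jn$. We abbreviate the unit $S^0[0]$ to $\one$, and write $B(-,-,-)$ for the two-sided bar construction, which models the derived relative tensor product. The purpose of this note is to give a short proof of the following result, which is \cite[Theorem 1.1]{RW}.

\begin{thm}\label{thm:NoLabels}
The square of commutative monoids
\begin{equation*}
\begin{tikzcd}
\Com(M^+[2]) \rar \dar[swap]{\Delta} & \one \dar \\
\Com(M^+[1]) \rar & \gC(M),
\end{tikzcd}
\end{equation*}
in which $\Delta$ doubles each point, is a pushout. It is also a homotopy pushout, in the sense that the induced map
$$B(\Com(M^+[1]), \Com(M^+[2]), \one) \lra \gC(M)$$
is a weak equivalence in each grading.
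\end{thm}

The idea is that the statement makes sense with any based space in place of $M^+$. For a finite based set it holds because each monomial is uniquely $gh^2$ with $g$ squarefree, so that the monomials form a free module over the squares. This factorisation is not natural in the set. But the map in the theorem is natural and commutes with geometric realisation, so it suffices to check it on sets.

Now let $L \to M$ be a vector bundle. Collapsing those tuples in $\Sym^n(L^+)$ which have two entries in the same fibre gives a space $C_n(M;L)^+$, and these form a commutative monoid $\gC(M;L)$. The unordered pairs lying in a single fibre form the subspace $[(L \oplus L)^+]_{\fS_2}$ of $\Sym^2(L^+)$.

\begin{thm}\label{thm:Labels}
The commutative monoid $\gC(M;L)$ is the pushout of
$$\Com(L^+[1]) \longleftarrow \Com([(L \oplus L)^+]_{\fS_2}[2]) \lra \one.$$
The induced map
\begin{equation}\label{eq:Bar}
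B(\Com(L^+[1]), \Com([(L \oplus L)^+]_{\fS_2}[2]), \one) \lra \gC(M;L)
\end{equation}
is
\begin{enumerate}[(i)]
\item a weak equivalence in each grading, if $L$ has rank at most $1$;
\item an isomorphism on $\bZ[1/n!]$-homology in grading $n$, for every $L$.
\end{enumerate}
In particular it is always an isomorphism on rational homology.
\end{thm}

This is weaker than \cite[Theorem 1.2]{RW} as printed, which asserts that \eqref{eq:Bar} is a weak equivalence for every $L$. \emph{That assertion is false.} The error was found by Moore, and is the subject of the corrigendum \cite{MRW}. In Section \ref{sec:Rank} we check that the assertion fails in every rank $\geq 2$, so the bound in (i) is the best possible.

\vspace{2ex}

\noindent\textbf{Context.} Theorem \ref{thm:NoLabels} is due to Randal-Williams, building on ideas of Banerjee \cite{Banerjee}. His proof shows that $\Com(M^+[1])$ is a flat module over $\Com(M^+[2])$. It filters the symmetric powers by the number of unrepeated points, and needs the fat diagonals to be cofibrations. The proof given here does without flatness, that filtration, and any analysis of neighbourhoods of the diagonals.

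The corrigendum of Moore and Randal-Williams states that the labelled theorem holds rationally in general, and integrally in some key cases. I therefore claim no novelty for the statements above, only for the argument. I have seen just the abstract and opening paragraphs of \cite{MRW}, so the comparison of proofs is with \cite{RW}.

The ingredients have a long history. The factorisation $gh^2$ underlies the filtration of Arnol'd \cite{Arnold} and Segal \cite{Segal79} which is used in \cite{RW}. Treating symmetric powers one simplicial degree at a time goes back to Dold \cite{Dold}. Closest to the present method are Gadish--Hainaut \cite[Section 3]{GH}, who follow Ho \cite{Ho} in building compactified configuration spaces from a simplicial set and a square-zero monoid, and Arone--Brantner \cite{AB}, who study the homotopy theory of strictly commutative monoids in based spaces. Lemma \ref{lem:Stars} adapts Segal's simplicial space associated to a cover \cite[\S 4]{Segal68}.

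\section{Applications and limitations}

Nothing in this section is used in the proofs.

\subsection{Homology of configuration spaces}
Let $M$ have dimension $d$, and choose $L$ of rank $k$ so that its total space is orientable and even-dimensional. As in \cite[Section 2.1]{RW}, Poincar\'e duality gives
$$H^i(C_n(M);\Lambda) \cong \widetilde{H}_{n(d+k)-i}(C_n(M;L)^+;\Lambda).$$
By Theorem \ref{thm:Labels} the right-hand side may be computed from the bar construction when $\Lambda$ is $\bQ$ or $\bZ[1/n!]$. The rational case is what is needed in \cite[Sections 2.2 and 2.3]{RW} to derive Knudsen's formula \cite{Knudsen} and homological stability. One may take $\Lambda=\bZ$ if $M$ is even-dimensional and orientable, using $L=0$, or if $M$ is odd-dimensional, using the orientation line.

\subsection{Labels of rank at least two}\label{sec:Rank}
As in Moore's counterexample \cite{MRW}, which has odd rank, let $M$ be a point and $L=\bR^k$. In grading $3$ the target of \eqref{eq:Bar} is a point, and the source is the mapping cone of the multiplication
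$$\mu : S^k \wedge \Sym^2 S^k \lra \Sym^3 S^k.$$
For $k=2$ this is the compactification of the map which multiplies a monic linear and a monic quadratic complex polynomial. It is thus a map $S^6 \to S^6$ of degree $3$, and its cone is not acyclic.

For any $k \geq 2$, split the $\fS_3$-representation $(\bR^k)^3$ as the diagonal plus a complement $V$. Then $\mu$ is the $(k+1)$-fold suspension of $S(V)/\fS_2 \to S(V)/\fS_3$. The stabilisers of points of the sphere $S(V)$ have order at most $2$, so in $\bF_3$-homology we may replace orbits by homotopy orbits. As $S(V)$ is $2$-connected, $H_3(S(V)_{h\fS_3};\bF_3)$ surjects onto $H_3(\fS_3;\bF_3)=\bF_3$. The classes coming from $S(V)_{h\fS_2}$ map to zero there, because $H_3(\fS_2;\bF_3)=0$. Hence $\mu$ is not surjective on $\bF_3$-homology, and \eqref{eq:Bar} is not a weak equivalence.

\section{Proof of Theorem \ref{thm:NoLabels}}\label{sec:NoLabels}

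We work with compactly generated weak Hausdorff spaces. A \emph{presentation} $P=(Y,Q,\delta)$ consists of based spaces $Y$ and $Q$ and a based map $\delta : Q \to \Sym^2 Y$. It determines a map of commutative monoids from $\gS := \Com(Q[2])$ to $\gR := \Com(Y[1])$, and so a natural augmentation
$$\varepsilon_P : \gB(P) := B(\gR,\gS,\one) \lra \gC(P) := \gR \otimes_\gS \one.$$
The relative tensor product $\gC(P)$ is the pushout in commutative monoids. As $Q$ generates $\gS$, the space $\gC(P)(n)$ is obtained from $\Sym^n Y$ by collapsing the image of $\Sym^{n-2}Y \wedge Q$. For the presentations in Theorems \ref{thm:NoLabels} and \ref{thm:Labels} this is the definition of $\gC(M)$ and $\gC(M;L)$. That proves the claims about strict pushouts, and it remains to study $\varepsilon_P$.

Geometric realisation preserves colimits and finite products \cite[\S 11]{May}, and hence smash products. The functors $\Sym^n$, $\gB$ and $\gC$ are built from these operations alone. So a simplicial presentation $P_\bullet$ has a realisation $|P_\bullet|$, and
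\begin{equation}\label{eq:Realise}
\varepsilon_{|P_\bullet|} \cong \big|[p] \mapsto \varepsilon_{P_p}\big|.
\end{equation}

For a based space $X$ let $D(X)$ be the presentation $(X,X,x \mapsto \{x,x\})$. It is functorial for all based maps, and Theorem \ref{thm:NoLabels} concerns $D(M^+)$.

\begin{lem}\label{lem:Sets}
If $X$ is a finite based set then $\varepsilon_{D(X)}$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Think of the basepoint as $0$ and of the other elements of $X$ as variables. Apart from $0$, the elements of $\gR$ are the monomials, those of $\gS$ are their squares, and those of $\gC=\gC(D(X))$ are the squarefree monomials. Each monomial is uniquely $gh^2$ with $g$ squarefree, so $\gR \cong \gC \otimes \gS$ as right $\gS$-modules. Thus $\varepsilon_{D(X)}$ is obtained by applying $\gC \otimes -$ to the augmentation $B(\gS,\gS,\one) \to \one$, which is a homotopy equivalence by the usual extra degeneracy \cite[Proposition 9.8]{May}.
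\end{proof}

The next lemma is standard, and could be replaced by a triangulation when $\oM$ is smooth.

\begin{lem}\label{lem:Retract}
The pair $(\oM,\partial\oM)$ is a retract of a pair $(K,A)$ of finite simplicial complexes.
\end{lem}
\begin{proof}
Embed $\oM$ in a Euclidean half-space $H$ so that $\oM \cap \partial H = \partial \oM$. Compact manifolds are Euclidean neighbourhood retracts \cite[Corollary A.9]{Hatcher}. So $\partial\oM$ is a retract of a closed neighbourhood $V \subset \partial H$, and by Tietze's theorem the resulting retraction $\oM \cup V \to \oM$ extends over a neighbourhood in $H$. Take $K$ to be a compact polyhedral neighbourhood of $\oM$ inside this one, so small that $A := K \cap \partial H$ lies in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NoLabels}]
By Lemma \ref{lem:Retract}, $M^+ = \oM/\partial\oM$ is a retract of $K/A$, which is the realisation of a based simplicial set $X_\bullet$ with each $X_p$ finite. So $\varepsilon_{D(M^+)}$ is a retract of $\varepsilon_{D(|X_\bullet|)}$. By \eqref{eq:Realise} the latter is, in each grading, the realisation of a map of bisimplicial sets which for fixed $p$ realises to $\varepsilon_{D(X_p)}$. These are weak equivalences by Lemma \ref{lem:Sets}, and a levelwise weak equivalence of bisimplicial sets realises to a weak equivalence \cite[Proposition IV.1.7]{GJ}.
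\end{proof}

\section{Proof of Theorem \ref{thm:Labels}}

We repeat the argument, with the variables replaced by spaces homotopy equivalent to $S^k$, where $k$ is the rank of $L$. To treat both parts at once, fix $n$. Call a map of graded spaces an \emph{equivalence} if in gradings $\leq n$ it is a weak equivalence (in case (i), where $k \leq 1$) or a $\bZ[1/n!]$-homology isomorphism (in case (ii)).

By a \emph{complex} we mean a space homeomorphic to the realisation of a based simplicial set. Tensor products of equivalences between graded complexes are equivalences, by the theorems of Whitehead and K\"unneth. We also use that a levelwise equivalence of simplicial spaces realises to an equivalence, provided that both are \emph{good}, meaning that their degeneracies are closed cofibrations \cite[Proposition A.1]{Segal74}, \cite[Theorem 2.2 and Section 1.4]{ERW}. In every instance below the degeneracies are inclusions of wedge summands, and the complementary summands are complexes, so this condition holds.

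For a based space $T$ let $F(T)$ be the presentation $(T,\Sym^2 T,\mathrm{id})$, so that $\gC(F(T)) = \one \vee T[1]$. Presentations have an evident wedge sum. As $\Com$ takes wedges to tensor products, so do $\gB$ and $\gC$.

\begin{lem}\label{lem:Spheres}
If $T_1,\ldots,T_r$ are complexes homotopy equivalent to $S^k$, and $P = \bigvee_i F(T_i)$, then $\varepsilon_P$ is an equivalence.
\end{lem}
\begin{proof}
We first show that for $T=T_i$ the multiplication map
$$\mu : (\one \vee T[1]) \otimes \Com(\Sym^2 T[2]) \lra \Com(T[1])$$
is an equivalence. It is natural in $T$ and both sides preserve based homotopies, so we may take $T=S^k$. In grading $j=2m$ or $2m+1$ it is the quotient map
$$[S^{jk}]_{\fS_2 \wr \fS_m} \lra [S^{jk}]_{\fS_j}.$$
This is a homeomorphism if $j \leq 1$ or $k=0$, so suppose that $2 \leq j \leq n$ and $k \geq 1$.

In case (i) we have $k=1$. Listing the points in increasing order identifies $\Sym^j S^1$ with $(\bR \times [0,\infty)^{j-1})^+$, which is contractible. The source has the smash factor $\Sym^m(\Sym^2 S^1)$ with $m \geq 1$, so is contractible too.

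In case (ii) the orders of both groups are invertible, so the reduced homology of each orbit space is the module of coinvariants of $\widetilde{H}_*(S^{jk};\bZ[1/n!])$. Permutations act on this by the $k$th power of their sign, and both groups contain a transposition, so the two modules of coinvariants agree.

Now put $\gE = \bigotimes_i (\one \vee T_i[1])$. Tensoring the maps $\mu$ gives an equivalence of right $\gS$-modules $\gE \otimes \gS \to \gR$, so the first map in
$$\gE \otimes B(\gS,\gS,\one) = B(\gE \otimes \gS,\gS,\one) \lra \gB(P) \overset{\varepsilon_P}\lra \gC(P) = \gE$$
is an equivalence. The composite is a homotopy equivalence by the extra degeneracy, so $\varepsilon_P$ is an equivalence.
\end{proof}

For a compact pair $(K,A)$ and a vector bundle $L \to K$, let $P(K,A;L)$ be the presentation with
$$Y = L^+/(L|_A)^+, \qquad Q = \big[(L \oplus L)^+/((L \oplus L)|_A)^+\big]_{\fS_2},$$
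and $\delta$ the inclusion. It is functorial for maps of pairs covered by fibrewise linear isomorphisms.

\begin{lem}\label{lem:Stars}
If $(K,A)$ is a pair of finite simplicial complexes, then $P(K,A;L)$ is a retract of $|P_\bullet|$, where each $P_p$ is as in Lemma \ref{lem:Spheres} and each degeneracy is the inclusion of some of the summands $F(T_i)$.
\end{lem}
\begin{proof}
Embed $L$ in $K \times \bR^N$, and let $\pr_x : \bR^N \to L_x$ be the orthogonal projection. After subdividing, we may assume that $\pr_x : L_y \to L_x$ is an isomorphism whenever $x$ and $y$ lie in a common simplex. For a simplex $\sigma$, let $\St(\sigma)$ be the union of the closed simplices containing it, and put
$$T_\sigma := (L|_{\St(\sigma)})^+.$$
As $\St(\sigma)$ is a cone, $T_\sigma \cong \St(\sigma)_+ \wedge S^k \simeq S^k$. If $\tau$ is a face of $\sigma$ then $T_\sigma \subset T_\tau$.

Order the vertices to obtain simplicial sets $A_\bullet \subset K_\bullet$. For $\sigma \in K_p$ define $T_\sigma$ using the simplex spanned by its vertices, and set
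$$P_p = (Y_p,Q_p,\delta_p) := \bigvee_{\sigma \in K_p \setminus A_p} F(T_\sigma).$$
A simplicial operator taking $\sigma$ to $\tau$ acts on the summand $F(T_\sigma)$ by the inclusion into $F(T_\tau)$, or by the constant map if $\tau$ lies in $A_\bullet$. Degeneracies are injective on indices, preserve the complement of $A_\bullet$, and do not change $T_\sigma$, so they are inclusions of summands.

The space $|Y_\bullet|$ is glued from the spaces $\sigma_+ \wedge T_\sigma$, for $\sigma$ a simplex of $K$ not in $A$, with points $[x,v]$. Likewise $|Q_\bullet|$ is glued from the $\sigma_+ \wedge \Sym^2 T_\sigma$, with points $[x,\{v,w\}]$. In both, the points with $x \in A$ are collapsed. Define maps
$$P(K,A;L) \overset{\iota}\lra |P_\bullet| \overset{\rho}\lra P(K,A;L)$$
by
\begin{align*}
\iota(v) &= [x,v], & \iota\{v,w\} &= [x,\{v,w\}] && \text{for } v,w \in L_x,\\
\rho[x,v] &= \pr_x v, & \rho[x,\{v,w\}] &= \{\pr_x v,\pr_x w\} && \text{for } x \in \sigma,\ v,w \in L|_{\St(\sigma)}.
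\end{align*}
Over each closed simplex $\sigma$, these formulas come from maps of vector bundles over compact bases which are fibrewise isomorphisms. (For $\iota$ this uses $\sigma \subset \St(\sigma)$, and for $\rho$ it uses the choice of subdivision.) Such maps are proper, so extend continuously to the 1-point compactifications. The formulas do not depend on $\sigma$, so they glue. They commute with $\delta$, because $|\delta_\bullet|$ sends $[x,\{v,w\}]$ to $\{[x,v],[x,w]\}$. Finally $\rho\iota=\mathrm{id}$, because $\pr_x$ is the identity on $L_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Labels}]
The inclusion $M \to \oM$ is a homotopy equivalence, as the boundary has a collar, so $L$ extends over $\oM$. The map \eqref{eq:Bar} is then $\varepsilon_P$ for $P=P(\oM,\partial\oM;L)$. Pulling $L$ back along the retraction of Lemma \ref{lem:Retract} and applying Lemma \ref{lem:Stars} exhibits $P$ as a retract of $|P_\bullet|$. So it suffices to show that $\varepsilon_{|P_\bullet|}$ is an equivalence.

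Each $\varepsilon_{P_p}$ is an equivalence by Lemma \ref{lem:Spheres}. The simplicial spaces $\gB(P_\bullet)$ and $\gC(P_\bullet)$ are good: their terms are graded complexes, and their degeneracies are inclusions of wedge summands, since $\gB$ and $\gC$ take wedges to tensor products and have $S^0$ in grading $0$. Now apply \eqref{eq:Realise}.
\end{proof}

\begin{rem}
The two monoids appearing in \eqref{eq:Bar} are, in the same way, retracts of realisations of good simplicial spaces with well-based terms. They are therefore well-based, so the bar construction has its usual homotopical meaning.
\end{rem}

\end{document}
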